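\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vW}{\mathbf{W}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}

\title{A short proof of strong convergence for approximate solutions
to the compressible Euler system}
\author{Claude}
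\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feireisl and Hofmanov\'a showed that approximate solutions of the compressible
Euler system can approach a weak solution only strongly. We give an elementary
proof, both for stable approximations of the complete system and for consistent
approximations of the isentropic system on $\R^d$. It uses neither Young measures
nor defect measures. One test function yields a scalar inequality, and a short
convexity lemma turns this inequality into pointwise convergence. Two assertions
of the original isentropic statement are false as printed. We give
counterexamples, and prove both assertions under additional conditions that
cannot be omitted.
\end{abstract}

\section{Introduction}

Solutions of the incompressible Euler system may converge weakly, but not
strongly, to another solution; an example is due to Greengard and Thomann
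\cite{GT}. Feireisl and Hofmanov\'a \cite{FH} discovered that gases behave
differently. If the limit of a \emph{stable} approximation of the complete Euler
system, or of a \emph{consistent} approximation of the isentropic system on
$\R^d$, is a weak solution, then a subsequence converges almost everywhere.

For the complete system, the proof in \cite{FH} combines Young measures, the
equality case of Jensen's inequality, and the minimum principle for the entropy.
For the isentropic system, it constructs a matrix--valued defect measure, shows
that it is positive semidefinite and divergence free, and proves a Liouville
theorem for such measures. Convergence of the density, of the weighted velocity,
and of the momentum is then recovered in successive steps. Defect measures are
also the main tool in the later developments: Chaudhuri \cite{Ch} treats the
complete system on $\R^d$, Feireisl et al.\ \cite{FLSW} consider numerical
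schemes, and Feireisl and Hofmanov\'a \cite{FH2} study flows past an obstacle.
See \cite{Fe} for a recent survey.

Our approach is to work with the approximate sequence $\vU_n$ itself. Both results
follow from one inequality,
\begin{equation}\label{key}
\limsup_{n\to\infty}\int_{A_k}\Phi(\vU_n)\le\int_Q\Phi(\vU)<\infty
\quad\text{for all } k,
\end{equation}
where $\Phi\ge0$ is convex and the sets $A_k$ exhaust the space--time cylinder
$Q$. For the complete system, $\Phi$ is the energy and \eqref{key} is immediate.
For the isentropic system, $\Phi$ is the trace of the relative momentum flux, and
\eqref{key} is obtained from the test function $x\,\chi(|x|^\ep)$. The gradient of
this field is within $O(\ep)$ of a multiple of the identity, uniformly in $x$.
The error is therefore $O(\ep)$ uniformly in $n$, and there is no need to
construct a limit of the fluxes. Inequality \eqref{key} forces the Bregman
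divergence of $\vU_n$ from $\vU$ to vanish pointwise.

The ingredients are classical. Testing with truncated linear fields is the virial
argument, used for Liouville theorems by Chae \cite{Chae} and in \cite{FH}. Our
cut--off is a form of the usual logarithmic one. The use of the Bregman divergence
is proposed in \cite{FH}, and Lemma \ref{L} is a variant of the principle that
strict convexity improves weak convergence, see Visintin \cite{Vi}. What we
contribute is the shorter route. No result of \cite{FH} is used.

The isentropic statement \cite[Theorem 2.6]{FH} cannot be proved verbatim, because
two of its assertions are false. (All references to \cite{FH} are to the arXiv
text.) Convergence in norm over the \emph{whole} of $\R^d$ fails if energy escapes
to infinity, and the relative energy \emph{with respect to the limit} may be
infinite if the limit velocity is not integrable enough. We prove these two
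assertions under conditions excluding those phenomena, and all the others without
additional hypotheses.

Section \ref{s2} contains the definitions and the main results. The complete
system is treated in Section \ref{s3} and the isentropic one in Section \ref{s4}.
The counterexamples and the case of a bounded domain are in Section \ref{s5}.

\section{Approximate solutions, main results}\label{s2}

We fix $0<T<\infty$ and $\gamma>1$. All integrals are with respect to the Lebesgue
measure, and $B_k=\{|x|<k\}$. We write $X\lesssim Y$ if $X\le CY$ with $C$
independent of $n$, $k$, $\ep$, and $X\approx Y$ if $X\lesssim Y\lesssim X$.
Subsequences are not relabeled.

\subsection{The complete Euler system}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and $Q=(0,T)\times\Omega$.
The state $\vU=(\vr,\vm,S)$ consists of the density, the momentum, and the total
entropy. With $c_v=1/(\gamma-1)$, its energy is
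\[
E(\vU)=\frac{|\vm|^2}{2\vr}+\vr^\gamma\exp\Big(\frac{S}{c_v\vr}\Big)
\quad\text{for }\vr>0,
\]
extended by $0$ if $\vr=0$, $\vm=0$, $S\le0$, and by $\infty$ elsewhere. This
function is convex and lower semicontinuous, and it is smooth and strictly convex
on $\{\vr>0\}$, see \cite[Lemma 3.1]{BFH}. We fix initial data $\vU_0$ with
$E_0=\int_\Omega E(\vU_0)<\infty$.

An \emph{admissible weak solution} \cite[Definition 2.1]{FH} satisfies the weak
balance laws of mass, momentum, and energy with an impermeable boundary, and an
entropy inequality. We need only two of its properties:
\begin{equation}\label{sol}
S=0\ \text{ a.a. in }\{\vr=0\},\qquad
\int_\Omega E(\vU(\tau))=E_0\ \text{ for a.a. }\tau\in(0,T).
\end{equation}
The first is part of the definition. The second is the energy balance with the
test function $1$.

\subsection{The isentropic Euler system}

Here $Q=(0,T)\times\R^d$, $\vU=(\vr,\vm)$, and the equations are
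\begin{equation}\label{euler}
\partial_t\vr+\Div\vm=0,\qquad
\partial_t\vm+\Div(\vr\vu\otimes\vu)+\Grad p(\vr)=0,
\end{equation}
with $\vm=\vr\vu$, $p(\vr)=a\vr^\gamma$, $a>0$. The far field is a constant state
$\vU_\infty=(\vr_\infty,\vm_\infty)$, $\vr_\infty\ge0$,
$\vm_\infty=\vr_\infty\vu_\infty$. We take $\vu_\infty=0$ if
$\vr_\infty=0$.\footnote{For $\vr_\infty=0$, $\vu_\infty\neq0$, the same proof
applies with the norms of the momentum taken of $\vm-\vr\vu_\infty$.} We set
$\vu=\vu_\infty$ where $\vr=0$, and write $\vv=\vu-\vu_\infty$. The relative energy
is given by
\[
E(\vU\,|\,\tilde\vU)=\tfrac12\vr|\vu-\tilde\vu|^2+P(\vr\,|\,\tilde\vr),\qquad
P(\vr\,|\,\tilde\vr)=P(\vr)-P(\tilde\vr)-P'(\tilde\vr)(\vr-\tilde\vr),
\]
where $P=p/(\gamma-1)$. We abbreviate $\EE(\vU)=E(\vU\,|\,\vU_\infty)$, with the
value $\infty$ if $\vr<0$, or if $\vr=0$ and $\vm\ne0$. The function $\EE$ is
convex and lower semicontinuous. A \emph{weak solution} is a solution of
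\eqref{euler} in $\mathcal D'(Q)$. No initial or admissibility condition is needed.

\subsection{Two notions of approximation}

\begin{Definition}[Stable approximation]
A sequence $\vU_n=(\vr_n,\vm_n,S_n)$, $\vr_n\ge0$, is a \emph{stable
approximation} of the complete system if there are constants $M$, $\underline S$,
and $e_n\to0$ such that, for a.a. $\tau\in(0,T)$,
\begin{equation}\label{stable}
\int_\Omega\vr_n(\tau)\le M,\qquad\int_\Omega S_n(\tau)\ge\underline S,\qquad
\int_\Omega E(\vU_n(\tau))\le E_0+e_n .
\end{equation}
\end{Definition}

\begin{Definition}[Consistent approximation]
A sequence $\vU_n=(\vr_n,\vm_n)$ is a \emph{consistent approximation} of the
isentropic system if the left--hand sides of \eqref{euler}, evaluated at $\vU_n$,
tend to zero in $\mathcal D'(Q)$, and
\begin{equation}\label{energy}
\int_{\R^d}\EE(\vU_n(\tau))\le c\quad\text{for a.a. }\tau\in(0,T)\text{ and all }n.
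\end{equation}
\end{Definition}

These are Definitions 2.3 and 2.4 of \cite{FH}, except that we ask for consistency
only on the full time interval.

\subsection{Main results}

We recall the biting lemma \cite{BM}. If $|Q|<\infty$, every bounded sequence in
$L^1(Q)$ has a subsequence with a \emph{biting limit} $\vU\in L^1(Q)$. This means
that there are measurable sets $A_1\subset A_2\subset\dots\subset Q$, with
$|Q\setminus A_k|\to0$, such that $\vU_n\to\vU$ weakly in $L^1(A_k)$ for each $k$.

\begin{Theorem}[Limit of a stable approximation]\label{T1}
A stable approximation $\vU_n$ is bounded in $L^\infty(0,T;L^1(\Omega))$, and a
subsequence has a biting limit $\vU\in L^\infty(0,T;L^1(\Omega))$. If $\vU$ is an
admissible weak solution with the initial data $\vU_0$, or merely satisfies
\eqref{sol}, then $\vU_n\to\vU$ a.a. in $Q$ along a further subsequence.
\end{Theorem}

This is \cite[Theorem 2.5]{FH}, without the lower bounds imposed there on the
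initial density and entropy. For the second result, put
$\beta=\frac{2\gamma}{\gamma+1}$ and $\gamma'=\frac{\gamma}{\gamma-1}$.

\begin{Theorem}[Limit of a consistent approximation]\label{T2}
A consistent approximation has a subsequence such that
\begin{equation}\label{weak}
\begin{aligned}
\vr_n-\vr&\to0\ \text{ weakly-(*) in }L^\infty(0,T;(L^\gamma+L^2)(\R^d)),\\
\vm_n-\vm&\to0\ \text{ weakly-(*) in }L^\infty(0,T;(L^\beta+L^2)(\R^d)),
\end{aligned}
\end{equation}
where $\vU=(\vr,\vm)$ also obeys the bound \eqref{energy}. If $\vU$ is a weak
solution, then the following holds.
\begin{itemize}
\item[\rm(i)] $\vU_n\to\vU$ a.a. in $(0,T)\times\R^d$ along a further subsequence.
\item[\rm(ii)] Let $\Omega$ be any bounded domain or, more generally, any domain
(for instance $\R^d$) with
\begin{equation}\label{tight}
\lim_{k\to\infty}\limsup_{n\to\infty}\int_0^T\!\!\int_{\Omega\setminus B_k}\EE(\vU_n)=0 .
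\end{equation}
Then, for all $1\le q<\infty$,
\[
\begin{aligned}
\EE(\vU_n)-\EE(\vU)&\to0\ \text{ in }L^q(0,T;L^1(\Omega)),\\
\vr_n-\vr&\to0\ \text{ in }L^q(0,T;(L^\gamma+L^2)(\Omega)),\\
\vm_n-\vm&\to0\ \text{ in }L^q(0,T;(L^\beta+L^2)(\Omega)).
\end{aligned}
\]
For bounded $\Omega$, the summand $L^2$ may be omitted.
\item[\rm(iii)] If $\Omega$ is as in {\rm(ii)} and
$\vu-\vu_\infty\in(L^2\cap L^{2\gamma'})((0,T)\times\Omega)$, then
$\int_0^T\!\int_\Omega E(\vU_n\,|\,\vU)\to0$.
\end{itemize}
\end{Theorem}

\begin{Remark}
In \cite[Theorem 2.6]{FH}, norm convergence on $\R^d$ is asserted without
\eqref{tight}, and (iii) without the condition on $\vu$. Examples \ref{E1} and
\ref{E2} show that neither condition can be dropped. Condition \eqref{tight} is
clearly necessary for the convergence of the energies in (ii). The results of
\cite{Ch} are likewise local in space.
\end{Remark}

\section{Stable approximations of the complete system}\label{s3}

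In this section we prove Theorem \ref{T1}.

\subsection{Uniform bounds}

For $\vr>0$, the inequalities $e^z\ge z$ and $\vr\log\vr\ge-\sqrt\vr$ give
\[
c_vE(\vU)\ge c_v\vr\exp\Big(\frac{S+\vr\log\vr}{c_v\vr}\Big)\ge S-\sqrt\vr .
\]
Since $|\vm|\le\vr+E(\vU)$ and $|S|=2S^+-S$, we get
\begin{equation}\label{bound}
|\vU|\le2\vr+2\sqrt\vr+(1+2c_v)E(\vU)-S .
\end{equation}
This is also true for $\vr=0$. By \eqref{stable} and \eqref{bound}, $\vU_n$ is
bounded in $L^\infty(0,T;L^1(\Omega))$. Let $\vU$ be the biting limit of a
subsequence, with the associated sets $A_k$. For any interval $I\subset(0,T)$, weak
lower semicontinuity of the norm gives
$\int_{A_k\cap(I\times\Omega)}|\vU|\lesssim|I|$. Hence
$\vU\in L^\infty(0,T;L^1(\Omega))$.

\subsection{Strong convergence}

The following lemma serves for both theorems.

\begin{Lemma}\label{L}
Let $\Phi:\R^N\to[0,\infty]$ be convex and lower semicontinuous. Let
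$A_1\subset A_2\subset\dots$ be measurable sets exhausting $Q$ up to a null set.
Suppose that $\vU_n\to\vU$ weakly in each $L^1(A_k)$ and that \eqref{key} holds. Let
$\xi$ be measurable, with $\xi\in\partial\Phi(\vU)$ a.a. in $Q$. Then
\[
D_n=\Phi(\vU_n)-\Phi(\vU)-\xi\cdot(\vU_n-\vU)
\]
tends to zero in $L^1(G_k)$ for each $k$, where $G_k=A_k\cap\{|\xi|\le k\}$. In
particular, $D_n\to0$ a.a. in $Q$ along a subsequence.
\end{Lemma}

\begin{proof}
We have $D_n\ge0$, and $\int_{G_j}\xi\cdot(\vU_n-\vU)\to0$ as $\xi$ is bounded on
$G_j$. Thus, for $j\ge k$, \eqref{key} gives
\[
\limsup_{n\to\infty}\int_{G_k}D_n\le\limsup_{n\to\infty}\int_{G_j}D_n
\le\int_{Q\setminus G_j}\Phi(\vU).
\]
Let $j\to\infty$. The last claim follows by a diagonal argument.
\end{proof}

Assume \eqref{sol}. Then $\int_QE(\vU)=TE_0$, so \eqref{stable} gives \eqref{key}
with $\Phi=E$. Moreover, $\vU=0$ a.a. in $\{\vr=0\}$, and $0$ is a minimum point of
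$E$. We may therefore apply Lemma \ref{L} with $\xi=\nabla E(\vU)$ in $\{\vr>0\}$
and $\xi=0$ in $\{\vr=0\}$.

Consider a point where $\vr>0$ and $D_n\to0$. The convex function
$\vW\mapsto E(\vW)-E(\vU)-\xi\cdot(\vW-\vU)$ vanishes at $\vU$. By strict
convexity, it has a positive minimum on each small sphere centered at $\vU$, and
it is no smaller outside that sphere. Hence $\vU_n\to\vU$ at this point.

On $G_k\cap\{\vr=0\}$, the integral of $E(\vU_n)=D_n$ tends to zero. So do the
integrals of $\vr_n$ and $S_n$, by weak convergence, and that of $\sqrt{\vr_n}$, by
the Cauchy--Schwarz inequality. By \eqref{bound}, $\vU_n\to0=\vU$ in $L^1$ of this
set. A diagonal subsequence converges a.a. in $\{\vr=0\}$, and Theorem \ref{T1} is
proved.

\section{Consistent approximations of the isentropic system}\label{s4}

We turn to Theorem \ref{T2}. Now $Q=(0,T)\times\R^d$ and $A_k=(0,T)\times B_k$.

\subsection{Uniform bounds}

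We record the usual coercivity of the relative energy. For $r,s\ge0$,
\begin{equation}\label{P}
P(r\,|\,s)\approx\big|r^{\gamma/2}-s^{\gamma/2}\big|^2,
\end{equation}
since both sides are continuous, homogeneous of degree $\gamma$, positive for
$r\neq s$, and vanish to exactly second order at $r=s>0$. Let $N_\alpha(z)=|z|^2$
for $|z|\le\vr_\infty$ and $N_\alpha(z)=|z|^\alpha$ otherwise. Then
$N_\alpha(y\pm z)\lesssim N_\alpha(y)+N_\alpha(z)$, and
\begin{equation}\label{coerc}
N_\gamma(\vr-\vr_\infty)+N_\beta(\vm-\vm_\infty)\lesssim\EE(\vU).
\end{equation}
Indeed, the first term is controlled by \eqref{P}. For the second, write
$\vm-\vm_\infty=\vr\vv+(\vr-\vr_\infty)\vu_\infty$ and note that
$\beta<\min\{2,\gamma\}$. Then use $|\vr\vv|^2\le2\vr_\infty\vr|\vv|^2$ if
$\vr\le2\vr_\infty$, and Young's inequality
$|\vr\vv|^\beta\le\vr^\gamma+\vr|\vv|^2$ otherwise.

Splitting a function $f$ at the level $|f|=\vr_\infty$, we see that
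\begin{equation}\label{norm}
\|f\|_{L^\alpha+L^2}\le\Big(\int N_\alpha(f)\Big)^{1/\alpha}
+\Big(\int N_\alpha(f)\Big)^{1/2}.
\end{equation}
Thus \eqref{energy} and the Banach--Alaoglu theorem yield \eqref{weak}. In
particular, $\vU_n\to\vU$ weakly in each $L^1(A_k)$. Weak lower semicontinuity of
convex integrals gives $\int_{I\times B_k}\EE(\vU)\le c|I|$ for any interval $I$,
so $\vU$ obeys \eqref{energy}.

\subsection{Asymptotic limit}

Suppose that $\vU$ is a weak solution. Consider the relative momentum flux and its
trace,
\[
\TT(\vU)=\vr\vv\otimes\vv+(\gamma-1)P(\vr\,|\,\vr_\infty)\II,\qquad
\Phi(\vU)=\vr|\vv|^2+d(\gamma-1)P(\vr\,|\,\vr_\infty),
\]
with $\Phi=\infty$ where $\EE=\infty$. The function $\Phi$ is convex and lower
semicontinuous, and $|\TT|\le\Phi\approx\EE$. The flux $\TT(\vU)$ differs from
$\vr\vu\otimes\vu+p(\vr)\II$ by an affine function of $\vU$. Subtract the momentum
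equations for $\vU_n$ and $\vU$. The terms linear in $\vU_n-\vU$ tend to zero, and
we are left with
\begin{equation}\label{flux}
\int_Q\big(\TT(\vU_n)-\TT(\vU)\big):\Grad\bfphi\to0
\quad\text{for all }\bfphi\in C_c^\infty(Q;\R^d).
\end{equation}

Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,2]$ and to $0$ on
$[3,\infty)$. For $\ep>0$, put $g_\ep(x)=\chi(|x|^\ep)$. Then
$g_\ep\in C_c^\infty(\R^d)$, $g_\ep=1$ for $|x|\le2^{1/\ep}$, and
\[
|x|\,|\Grad g_\ep(x)|=\ep\,|x|^\ep\,|\chi'(|x|^\ep)|\le3\ep\max|\chi'| .
\]
Choose $\psi_\ep\in C_c^\infty(0,T)$ with $0\le\psi_\ep\le1$ and
$\int_0^T(1-\psi_\ep)\le\ep$, and take $\bfphi=\psi_\ep(t)g_\ep(x)\,x$ in
\eqref{flux}. Since $|\Grad\bfphi-\psi_\ep g_\ep\II|\lesssim\ep$, the energy bound
\eqref{energy} gives
\[
\limsup_{n\to\infty}\int_Q\psi_\ep g_\ep\Phi(\vU_n)\le\int_Q\Phi(\vU)+C\ep .
\]
If $2^{1/\ep}\ge k$, then, again by \eqref{energy},
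$\int_{A_k}\Phi(\vU_n)\le\int_Q\psi_\ep g_\ep\Phi(\vU_n)+C\ep$. Letting $\ep\to0$,
we obtain \eqref{key}.

\subsection{Strong convergence}

We apply Lemma \ref{L} with
\[
\xi=\Big(|\vu_\infty|^2-|\vu|^2+d(\gamma-1)\big(P'(\vr)-P'(\vr_\infty)\big),\ 2\vv\Big).
\]
Expanding the square gives
\[
D_n=\vr_n|\vu_n-\vu|^2+d(\gamma-1)P(\vr_n\,|\,\vr)\approx E(\vU_n\,|\,\vU).
\]
This identity holds for any state of finite energy in place of $\vU_n$, and also
where $\vr=0$, so $\xi\in\partial\Phi(\vU)$. Hence $D_n\to0$ a.a. along a
subsequence. At such points $\vr_n\to\vr$ by \eqref{P}, and
\[
\sqrt{\vr_n}\,\vv_n=\sqrt{\vr_n}\,(\vu_n-\vu)+\sqrt{\vr_n}\,\vv\to\sqrt\vr\,\vv .
\]
Consequently $\vm_n\to\vm$, $\Phi(\vU_n)\to\Phi(\vU)$, and $\EE(\vU_n)\to\EE(\vU)$
a.a. in $Q$. This proves (i).

The rest is Scheff\'e's argument. Write $F_n=\Phi(\vU_n)$, $F=\Phi(\vU)$, and
$Q_\Omega=(0,T)\times\Omega$. On $A_k$, we use $|F_n-F|=F_n-F+2(F-F_n)^+$,
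inequality \eqref{key}, and dominated convergence for the last term. This gives
\[
\limsup_{n\to\infty}\int_{Q_\Omega}|F_n-F|
\le2\int_{Q\setminus A_k}F+\limsup_{n\to\infty}\int_{Q_\Omega\setminus A_k}F_n .
\]
Letting $k\to\infty$ and using \eqref{tight}, we get $F_n\to F$ in $L^1(Q_\Omega)$.
By dominated convergence with the convergent majorant $F_n$, each of the sequences
\[
|\EE(\vU_n)-\EE(\vU)|,\quad N_\gamma(\vr_n-\vr),\quad N_\beta(\vm_n-\vm)
\ \lesssim\ F_n+F
\]
tends to zero in $L^1(Q_\Omega)$. Their integrals over $\Omega$ are thus bounded
functions of time, uniformly in $n$, that tend to zero in measure. In view of
\eqref{norm}, this proves (ii). On a bounded $\Omega$, the $L^2$ part in
\eqref{norm} is bounded by $\vr_\infty$, so it tends to zero in $L^\alpha$ as well.

Finally, \eqref{P} and Young's inequality, applied where $\vr_n>2\vr_\infty$, give
\[
E(\vU_n\,|\,\vU)\lesssim F_n+F+\vr_n|\vv|^2\lesssim F_n+F+|\vv|^2+|\vv|^{2\gamma'},
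\]
and (iii) follows in the same way. As the argument applies to every subsequence,
(ii) and (iii) hold for the whole sequence in \eqref{weak}. Theorem \ref{T2} is
proved.

\section{Concluding remarks}\label{s5}

\subsection{The additional conditions cannot be omitted}

Both sequences below are consistent also on every subinterval $(0,\tau)$, with the
usual boundary terms at $t=\tau$. Both limits are stationary, hence conserve the
energy.

\begin{Example}[Escape to infinity]\label{E1}
Let $b\in C_c^\infty(\R^d)$, $b\ge0$, $b\not\equiv0$, and put
\[
\vr_n=\vr_\infty+b(x-n\mathbf e_1),\qquad\vm_n=\vr_n\vu_\infty .
\]
The energy is independent of $n$, and $\vU_n=\vU_\infty$ on any given compact set
for large $n$. This is therefore a consistent approximation whose limit is the
solution $\vU_\infty$. However, $\|\vr_n-\vr_\infty\|_{(L^\gamma+L^2)(\R^d)}$ is a
positive constant. (In \cite[Section 4.3]{FH}, tightness is inferred from
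weak-(*) convergence in the dual of $C_0(\R^d)$, which does not imply it.)
\end{Example}

\begin{Example}[Infinite relative energy]\label{E2}
Let $d=2$, $\vu_\infty=0$, $P'(\vr_\infty)=2$, $r=|x|$, and $s=r-1$. Define a
stationary vortex by
\[
P'(\vr)=h(r)=1+\min\{s^+,1\}^{1/\gamma},\qquad
\vu=\sqrt{r\,h'(r)}\;\frac{x^\perp}{r}.
\]
The density is bounded above and away from zero, and $\vU=\vU_\infty$ for $r>2$.
We have $|\vu|^2\approx s^{-1/\gamma'}$ for $0<s<1$ and $\vu=0$ elsewhere, so the
energy is finite. Moreover, $\Div\vm=0$ and
$\Div(\vr\vu\otimes\vu)=-\vr h'(r)x/r=-\Grad p(\vr)$ in the sense of
distributions. Thus $\vU$ is a weak solution. Put
\[
\vm_n=\vm,\qquad\vr_n=\vr+\delta_n,\qquad
\delta_n=\frac{s^{-1/\gamma}}{|\log s|}\,\mathbf 1_{\{0<s<1/(n+1)\}} .
\]
Then $\delta_n\to0$ in $L^\gamma$, and
$\vm\otimes\vm/\vr_n\to\vm\otimes\vm/\vr$ in $L^1$ by dominated convergence. Hence
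$\vU_n$ is a consistent approximation with the limit $\vU$. For $0<s<1/(n+1)$, we
have $\delta_n\gtrsim1$, and so
\[
E(\vU_n\,|\,\vU)\ge\frac{\delta_n^2}{2\vr_n}|\vu|^2\gtrsim\delta_n|\vu|^2
\gtrsim\frac1{s|\log s|}.
\]
Therefore $\int_{B_2}E(\vU_n\,|\,\vU)=\infty$ for every $n$. As $\vu\in L^\alpha$
for all $1\le\alpha<2\gamma'$, the exponent in (iii) cannot be lowered.
\end{Example}

\subsection{Bounded domains}

Theorem \ref{T2} remains true, with $\vr_\infty=0$, for approximations defined only
in $Q=(0,T)\times\Omega$ with $\Omega$ bounded, provided that
\[
\limsup_{n\to\infty}\int_0^T\!\!\int_{\Omega_\delta}\big(\EE(\vU_n)-\EE(\vU)\big)
=o(\delta),\qquad
\Omega_\delta=\{x\in\Omega:\ \mathrm{dist}(x,\partial\Omega)<\delta\}.
\]
This is the hypothesis of \cite[Theorem 5.1]{FH}, integrated in time. Take
$\bfphi=\psi_\ep g\,x$ in \eqref{flux}, where $g\in C_c^\infty(\Omega)$,
$0\le g\le1$, $g=1$ outside $\Omega_\delta$, and $|\Grad g|\lesssim1/\delta$. Then
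$\Grad\bfphi=\psi_\ep(\II+\mathbb M)$, where $\mathbb M$ vanishes outside
$\Omega_\delta$ and $|\mathbb M|\lesssim1/\delta$. For a large $C$ independent of
$\delta$, the function
\[
\vW\mapsto\frac C\delta\,\EE(\vW)+\psi_\ep\TT(\vW):\mathbb M
\]
is a positive definite quadratic form in the momentum divided by the density, plus
a positive multiple of the pressure. It is therefore convex and non--negative. Weak
lower semicontinuity of its integral over $(0,T)\times\Omega_\delta$, together with
\eqref{flux}, yields
\[
\limsup_{n\to\infty}\int_Q\psi_\ep\big(\Phi(\vU_n)-\Phi(\vU)\big)
\le\frac C\delta\limsup_{n\to\infty}\int_0^T\!\!\int_{\Omega_\delta}
\big(\EE(\vU_n)-\EE(\vU)\big).
\]
Letting $\delta\to0$ and then $\ep\to0$, we get \eqref{key} with $A_k=Q$. The rest
of the proof is unchanged.

\end{document}
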